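\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Mr}{M_{reg}}
\newcommand{\Mb}{\overline{M_{reg}}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Chow's theorem for Levi-flat hypersurfaces]{Chow's theorem for Levi-flat hypersurfaces with a global equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a nonzero real analytic function on $\Pe^n$, $n\geq 3$, vanishes on a Levi-flat hypersurface, then the Levi leaves are algebraic and the closure of the regular part is semialgebraic. Nothing is assumed about the leaves or the singularities. More generally, every complex analytic germ of dimension greater than $n/2$ in the zero set of such a function lies in a projective variety contained in that zero set. We construct counterexamples in $\Pe^2$ and, for hypersurfaces having only local equations, in every $\Pe^n$ with $n\geq3$. We also extend the theorem of Fern\'andez-P\'erez, Mol and Rosas on rational first integrals to singular sets of real dimension at most $2n-3$, which is the optimal bound.
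\end{abstract}

\maketitle

\section{Introduction}

By Chow's theorem \cite{Chow}, the compact complex analytic subsets of $\Pe^n$ are algebraic. Real analytic sets behave differently: a small perturbation of a sphere is in general transcendental. One may still hope for algebraicity when the set contains many complex analytic germs. The extreme case is that of a \emph{Levi-flat} hypersurface $M$, whose regular part $\Mr$ is foliated by complex hypersurfaces, the \emph{Levi leaves}.

The known results in this direction make assumptions on the leaves. Lebl \cite[Th.~1.1]{Lebl1} proved that an irreducible $M$ is semialgebraic if it has infinitely many algebraic leaves and local meromorphic first integrals. In \cite{Lebl2} he studied hypersurfaces foliated by hyperplanes, and found one in $\Pe^2$ that is not semialgebraic. Fern\'andez-P\'erez, Mol and Rosas \cite[Th.~1]{FMR} proved that $M$ is tangent to the levels of a rational function, and hence semialgebraic, if all its leaves are algebraic and $\dim_\R\sing(\Mb)\leq 2n-4$. Recently, Sc\'ardua \cite{Scardua} obtained rational first integrals for foliations tangent to $M$ under conditions on the dicritical singularities, one of which is that a local first integral be constant on generic global leaves.

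We say that $M$ \emph{has a global equation} if some real analytic function $\varphi:\Pe^n\to\R$, $\varphi\not\equiv0$, vanishes on $\Mr$. This holds for all $\C$-analytic hypersurfaces, and in particular for coherent ones \cite{Cartan}. Our main result says that, from dimension three on, nothing else is needed.

\begin{main}\label{teo-chow}
Let $M\subset\Pe^n$ be a real analytic Levi-flat hypersurface with a global equation. If $n\geq3$, then all Levi leaves are algebraic and $\Mb$ is semialgebraic. If $n=2$ and the Levi leaves are algebraic, then $\Mb$ is semialgebraic.
\end{main}

A global equation is also necessary for $\Mb$ to be semialgebraic, and it does not come for free: Example \ref{ex-local} gives, for every $n\geq3$, a real analytic Levi-flat hypersurface with transcendental leaves. The extra hypothesis for $n=2$ cannot be removed either. Example \ref{ex-plane} is a Levi-flat hypersurface in $\Pe^2$ with a global equation, smooth outside five points, whose generic leaf is transcendental. It also shows that the assumption on the leaves in \cite[Th.~1]{FMR} is indispensable in the plane.

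The algebraicity of the leaves is a case of a statement valid in any codimension.

\begin{main}\label{teo-germs}
Let $\varphi:\Pe^n\to\R$ be real analytic. Every irreducible complex analytic germ of dimension $k>n/2$ contained in $\{\varphi=0\}$ lies in a complex projective variety contained in $\{\varphi=0\}$.
\end{main}

Since two such varieties always meet, this contains the nonexistence of smooth real analytic Levi-flat hypersurfaces in $\Pe^n$, $n\geq3$, due to Lins Neto \cite{LinsNeto}. See Ni and Wolfson \cite{NiWolfson} for smooth Levi-flat submanifolds of higher codimension.

Our last result concerns first integrals. Its case (a) needs no global equation, and weakens both hypotheses of \cite[Th.~1]{FMR}.

\begin{main}\label{teo-integral}
Let $M\subset\Pe^n$, $n\geq2$, be a real analytic Levi-flat hypersurface with $\dim_\R\sing(\Mb)\leq 2n-3$. Suppose that either
\begin{enumerate}
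\item[(a)] each connected component of $\Mr$ contains uncountably many algebraic leaves, or
\item[(b)] $n\geq3$ and $M$ has a global equation.
\end{enumerate}
Then a nonconstant rational function is constant on every Levi leaf, and $\Mb$ is semialgebraic.
\end{main}

The bound $2n-3$ is optimal (Example \ref{ex-web}). For leaves that are hyperplanes it appears in \cite{Lebl2}. We do not know whether, for such small singular sets, the global equation can be omitted from (b).

Section \ref{sec-prelim} collects definitions and facts on Segre varieties. Section \ref{sec-conn} contains the main tool, a version of the Fulton--Hansen connectedness theorem \cite{FH} for noncompact singular leaves. It says that the pairs of points of a leaf that are close in $\Pe^n$ form a connected set. The complexification of $\varphi$ therefore vanishes on all such pairs, and this prevents the leaf from accumulating on itself. Theorems \ref{teo-chow} and \ref{teo-germs} are proved in Section \ref{sec-chow}, which ends with the two counterexamples. Theorem \ref{teo-integral} is proved in Section \ref{sec-integral}.

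\section{Levi-flat hypersurfaces and their Segre varieties}\label{sec-prelim}

A \emph{real analytic hypersurface} $M\subset\Pe^n$ is a closed set of dimension $2n-1$ that is locally the zero set of a real analytic function. Let $\Mr$ be the set of points near which $M$ is an analytic manifold of dimension $2n-1$, and put $\sing(\Mb)=\Mb\setminus\Mr$. The set $\Mr$ has finitely many components, and $\dim_\R(M\setminus\Mr)\leq2n-2$; see \cite{BM}. We do not assume $M$ irreducible. It may thus contain arbitrary pieces of lower dimension, which is why our conclusions concern $\Mb$.

The hypersurface is \emph{Levi-flat} if each point of $\Mr$ has a coordinate polydisc, or \emph{flat chart}, in which $M=\{\IM z_n=0\}$. The plaques $\{z_n=t\}$, $t\in\R$, glue to form the Levi leaves. A leaf is \emph{algebraic} if it lies in a complex algebraic hypersurface. In a flat chart, the plaque through a point is the only germ of complex hypersurface at that point contained in $M$. Hence two distinct irreducible algebraic hypersurfaces in $\Mb$ can meet only in $\sing(\Mb)$.

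A connected normal complex space stays connected when a nowhere dense analytic subset is removed. In particular the identity principle holds on it, for complex and for real analytic equations. We use these facts freely. The space conjugate to $X$ is denoted by $X^*$.

We normalize the Fubini--Study distance by $\cos d([x],[x'])=|\langle x,x'\rangle|/(|x||x'|)$. We have $2\RE\langle x,x'\rangle\leq(|x|^2+|x'|^2)\cos d$, with equality for suitable representatives. Therefore
\begin{equation}\label{eq-tan}
\tan\frac{d(z,w)}2=\min\left\{\frac{|x-x'|}{|x+x'|}\ :\ [x]=z,\ [x']=w\right\}.
\end{equation}

Let $\varphi:\Pe^n\to\R$ be real analytic. By compactness, there are $0<r<\pi/2$ and a holomorphic function $\Phi$ on
\[
U=\{(z,w)\in\Pe^n\times(\Pe^n)^*\ :\ d(z,w)<r\}
\]
with $\Phi(z,z)=\varphi(z)$ and $\Phi(w,z)=\overline{\Phi(z,w)}$. The sets $\{\Phi(\cdot,w)=0\}$ are the \emph{Segre varieties}. The next lemma is an argument of Diederich and Forn\ae ss \cite{DF}.

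\begin{lem}\label{lem-segre}
Let $B\subset\Pe^n$ be an open ball of radius $r/2$.
\begin{enumerate}
\item If $Y\subset B\cap\{\varphi=0\}$ is an irreducible, locally closed complex analytic set, then $\Phi=0$ on $Y\times Y$.
\item If $E\subset B$ is any set with $\Phi=0$ on $E\times E$, then there is a closed complex analytic subset $E''$ of $B$ with $E\subset E''\subset\{\varphi=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\Phi$ vanishes on the diagonal of the connected manifold $Y_{reg}\times Y_{reg}^*$, which is maximally totally real. This gives (1). For (2), put $E'=\{z\in B:\Phi(z,w)=0\text{ for all }w\in E\}$ and $E''=(E')'$. The symmetry of $\Phi$ gives $E\subset E''$. Since $E\subset E'$, we have $E''\subset E'$. Hence $\Phi(z,z)=0$ for $z\in E''$.
\end{proof}

Suppose that $\Mb$ is semialgebraic. Then a nonzero real bihomogeneous polynomial $P(z,\bar z)$, say of bidegree $(e,e)$, vanishes on it, and $P/|z|^{2e}$ is a global equation. Moreover $P(z,\bar w)=0$ for all $z,w$ in a plaque, so no plaque is Zariski dense and the leaves are algebraic (cf.\ \cite[Cor.~2.3]{Lebl1}). In the other direction we have the following.

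\begin{lem}\label{lem-semialg}
Suppose that, for each component $H$ of $\Mr$, some nonzero bihomogeneous polynomial vanishes on a nonempty open subset of $H$. Then $\Mb$ is semialgebraic.
\end{lem}

\begin{proof}
The product of these polynomials vanishes on $\Mr$. Decompose its zero set into finitely many connected semialgebraic analytic manifolds. Each one of dimension $2n-1$ either lies in $M$ or meets $M$ in a set of smaller dimension. The union of those lying in $M$ differs from $\Mr$ by sets of dimension at most $2n-2$. Both sets have pure dimension $2n-1$, so their closures coincide.
\end{proof}

\begin{lem}\label{lem-family}
Let $H$ be a component of $\Mr$ containing uncountably many algebraic leaves. There are a flat chart of $H$, a disc $D\subset\C$ with real center, and irreducible homogeneous polynomials $P_t$ of the same degree, holomorphic in $t\in D$, such that:
\begin{enumerate}
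\item $P_t$ vanishes on $\{z_n=t\}$, and $t\mapsto[P_t]$ is an injective immersion;
\item for real $t$, the hypersurface $L_t=\{P_t=0\}$ lies in $\Mb$.
\end{enumerate}
\end{lem}

\begin{proof}
Some flat chart has uncountably many algebraic plaques. Let $A_e$ be the set of complex $t$ such that a nonzero form of degree $e$ vanishes on $\{z_n=t\}$. This vanishing is a linear system in the coefficients of the form, holomorphic in $t$, so $A_e$ is discrete or the whole disc. Take the least $e$ for which it is the whole disc. For $t\notin A_{e-1}$, any solution is irreducible, hence unique up to a scalar. By Cramer's rule it can locally be chosen holomorphic in $t$. The map $t\mapsto[P_t]$ is not constant, because a nonzero polynomial cannot vanish on an open set. Thus (1) holds on a suitable disc.

Let $t$ be real. By the identity principle, $L_t\subset M$. At a generic $z\in L_t$ we have $d_zP_t\neq0$ and $\partial_tP_t(z)\neq0$. Near such a point, the equation $P_s(z')=0$ defines a holomorphic submersion $s=s(z')$. The manifold $\{\IM s=0\}$ has dimension $2n-1$, passes through $z$ and lies in $M$. Hence $z\in\Mb$, which proves (2).
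\end{proof}

\section{A connectedness theorem}\label{sec-conn}

Let $f:Y\to X$ be a holomorphic map of complex spaces. We call an open set $G\subset X$ \emph{admissible} if, for each connected component $Q$ of $f^{-1}(G)$, the map $Q\to G$ is finite, that is, proper with finite fibres. We call $f$ \emph{complete} if admissible sets cover $X$. There may be infinitely many components $Q$, and $f(Y)$ need not be closed.

Open subsets of admissible sets are admissible. Completeness is preserved by products, by pulling back to a locally trivial bundle over $X$, by restriction over a locally closed analytic subset of $X$, and by composition with a finite map $Y'\to Y$.

\begin{prop}\label{prop-conn}
Let $S$ be a connected normal complex space of dimension $k>n/2$, and let $\iota:S\to\Pe^n$ be complete. For $0<r<\pi/2$, the set
\[
\{(s,s')\in S\times S\ :\ d(\iota(s),\iota(s'))<r\}
\]
is connected.
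\end{prop}

For projective varieties and their coverings, results of this kind are due to Fulton--Hansen and Deligne \cite{FH,FL}. We borrow from Deligne's proof the passage to cones, which makes the diagonal linear. Compactness is replaced by three lemmas of Hartogs type, in the spirit of Andreotti and Grauert \cite{AG}.

\begin{lem}\label{lem-local}
Let $Y$ be normal of pure dimension $m\geq2$, let $u:Y\to\C^N$ be holomorphic with discrete fibres, and let $K\subset\C^N$ be compact and convex. Let $y\in u^{-1}(K)$. Suppose that a complex affine function $\ell$ satisfies $\ell(u(y))=0$ and $\RE\ell<0$ on $K\setminus\{u(y)\}$. Then $y$ has arbitrarily small open neighborhoods $W$ such that $W\setminus u^{-1}(K)$ is nonempty and connected.
\end{lem}

\begin{proof}
We may assume that $Y$ is connected, lies in a chart, and satisfies $u^{-1}(u(y))=\{y\}$. Put $\pi_1=\ell\circ u$. The only point of $u^{-1}(K)$ with $\RE\pi_1\geq0$ is $y$. If $\pi_1\equiv0$, then $W\setminus u^{-1}(K)=W\setminus\{y\}$, and any connected $W$ will do.

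Otherwise, complete $\pi_1$ to a system of parameters $\pi=(\pi_1,\pi')$ at $y$. We obtain arbitrarily small neighborhoods $W$ and finite branched coverings
\[
\pi:W\to D\times D',\qquad \pi^{-1}(0)=\{y\},
\]
where $D\subset\C$ is a disc and $D'\subset\C^{m-1}$ is a ball of radius $\rho$, both centered at $0$. Each such $W$ is connected. We may assume that $\pi$ is finite over a neighborhood of $\overline{D\times D'}$. The compact set $\{\pi_1=0,\ \rho/2\leq|\pi'|\leq\rho\}$ misses $u^{-1}(K)$. So, after shrinking $D$, the preimage of the Hartogs figure
\[
H=\{(a,b)\in D\times D'\ :\ \RE a>0\ \text{ or }\ |b|>\rho/2\}
\]
misses $u^{-1}(K)$.

The set $\pi^{-1}(H)$ is connected. Indeed, take $g\in\mathcal O(W)$ separating the points of an unramified fibre, and let $\chi$ be its characteristic polynomial over $D\times D'$. If $\pi^{-1}(H)$ were disconnected, $\chi$ would split over $H$ into two monic factors of positive degree. Their coefficients extend to $D\times D'$. As $W$ is irreducible, one factor would annihilate $g$ on all of $W$, contrary to the choice of $g$.

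Suppose finally that a component $C$ of $W\setminus u^{-1}(K)$ misses $\pi^{-1}(H)$. Choose $a$ such that $C_a=C\cap\{\pi_1=a\}\neq\emptyset$. The closure of $C_a$ in $W$ is compact. The continuous plurisubharmonic function $\operatorname{dist}(u,K)$ is positive on $C_a$ and zero on $\overline{C_a}\setminus C_a$, so it attains its maximum over $C_a$ on a compact subset of $C_a$. By the maximum principle, this subset is open in $\{\pi_1=a\}$. It is then a compact analytic set of dimension $m-1\geq1$, which is impossible since $\pi$ is finite.
\end{proof}

\begin{lem}\label{lem-cut}
Let $Y$ be normal of pure dimension at least two, and let $u$ be a complete map from $Y$ to an open subset of $\C^N$. Let $K\subset\C^N$ be compact and convex, let $c\in\C^N$, and put $K_\tau=K\cap\{|\xi-c|\leq\tau\}$. Suppose that $\tau_0>0$ and that $K\cap\{|\xi-c|\geq\tau_0\}$ lies in an admissible set $G$. Then the inclusion
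\[
Y\setminus u^{-1}(K)\subset Y\setminus u^{-1}(K_{\tau_0})
\]
induces a bijection on connected components.
\end{lem}

\begin{proof}
We show that every locally constant function $h$ on the smaller set has a unique locally constant extension to the larger one. This can be done separately in each component $Q$ of $u^{-1}(G)$. Put $f=|u-c|$ and $Q_\infty=Q\setminus u^{-1}(K)$. The set $E=\{y\in Q:u(y)\in K,\ f(y)\geq\tau_0\}$ is compact, and for $\tau\geq\tau_0$
\[
Q_\tau:=Q\setminus u^{-1}(K_\tau)=Q_\infty\cup\{y\in E:f(y)>\tau\}.
\]
Lemma \ref{lem-local} applies at each $y\in E$ to the convex set $K_{f(y)}$, with $\ell(\xi)=\langle\xi-u(y),u(y)-c\rangle$.

Every component $C$ of $Q_\tau$ meets $Q_\infty$. Otherwise $\overline C\subset E$, and $f|_{\overline C}$ has a maximum at some $y$. As $f(y)>\tau$, we have $y\in C$. Then $C$ is a neighborhood of $y$ inside $u^{-1}(K_{f(y)})$, contradicting Lemma \ref{lem-local}. Hence extensions to $Q_\tau$ are unique.

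Let $\sigma$ be the infimum of the $\tau\geq\tau_0$ such that $h$ extends to $Q_\tau$. By uniqueness, $h$ extends to $Q_\sigma=\bigcup_{\tau>\sigma}Q_\tau$. Suppose that $\sigma>\tau_0$, and let $F=E\cap\{f=\sigma\}$. By Lemma \ref{lem-local}, $F\subset\overline{Q_\sigma}$, and each $y\in F$ has an open neighborhood $W_y\subset Q$ such that $h$ is constant on $W_y\cap Q_\sigma$. Call this constant $h(y)$. If $y'\in F\cap W_y$, then $W_y\cap W_{y'}$ meets $Q_\sigma$, so $h(y')=h(y)$.

Thus $F$ splits into finitely many compact level sets $F_i$ of $h$. Choose disjoint open sets $O_i$ with $F_i\subset O_i\subset\bigcup_{y\in F_i}W_y$. Then $h$ extends to $Q_\sigma\cup\bigcup_iO_i$. By compactness of $E$, this set contains $Q_\tau$ for some $\tau<\sigma$, a contradiction.
\end{proof}

\begin{lem}\label{lem-end}
Let $Y$ be a nonempty connected normal space of dimension at least two, and let $u:Y\to\{\xi\in\C^N:|\xi|>R_0\}$ be complete, with $R_0>0$. Then $Y_R=\{|u|>R\}$ is nonempty and connected for all $R>R_0$.
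\end{lem}

\begin{proof}
Fix $R_0<R_1<R_2$. Let $R\in[R_1,R_2]$, let $e$ be a unit vector, and let $0<\delta<R_1$. By the parallelogram law,
\[
|\xi|\leq R,\quad|\xi+Re|\geq2R-\delta\quad\Longrightarrow\quad|\xi-Re|^2\leq4R_2\delta .
\]
The shell $\{R_1\leq|\xi|\leq R_2\}$ is compact. So, for $\delta$ small, independently of $R$ and $e$, the set of these $\xi$ lies in an admissible set. We also take $2(R_2-R_1)/\delta$ to be an integer.

Choose a finite $\delta/(2R)$-dense set of unit vectors $e_j$, and put
\[
K=\{|\xi|\leq R\}\cap\bigcap_j\{|\xi+Re_j|\leq2R-\delta\}.
\]
For every $\xi$ there is $j$ with $|\xi+Re_j|\geq|\xi|+R-\delta/2$. Hence $K\subset\{|\xi|\leq R-\delta/2\}$, and
\[
Y_R\subset Y_{R-\delta/2}\subset Y\setminus u^{-1}(K).
\]
By Lemma \ref{lem-cut}, applied once for each $j$, the composite inclusion is bijective on components. Consequently the first inclusion is injective on components, and $Y_R\neq\emptyset$ whenever $Y_{R-\delta/2}\neq\emptyset$. After finitely many steps, the same two statements hold for $Y_{R_2}\subset Y_{R_1}$. The lemma follows, since every path in $Y$ lies in $Y_{R_1}$ for some $R_1>R_0$.
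\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-conn}]
Let $\hat S=\{(s,x)\in S\times(\C^{n+1}\setminus\{0\}):[x]=\iota(s)\}$. The space $\hat S\times\hat S$ is normal of dimension $2k+2$, and its map $(x,x')$ to $(\C^{n+1}\setminus\{0\})^2$ is complete. Put
\[
u=x+x',\qquad v=x-x',\qquad X_\epsilon=\{|v|<\epsilon|u|\}\subset\hat S\times\hat S .
\]
By \eqref{eq-tan}, the set in the statement is the image of $X_\epsilon$ for $\epsilon=\tan(r/2)<1$. It is enough to prove that $X_\epsilon$ is connected.

First, $X=X_1=\{\RE\langle x,x'\rangle>0\}$ is connected. Indeed, its projection to $S\times S$ is open and has connected fibres, and its image is the complement of the proper analytic subset $\{\langle x,x'\rangle=0\}$ of $S\times S^*$.

Let $X^0$ be the set of regular points of $X$ where $v\neq0$ and $dv$ has its generic rank. Its complement is a nowhere dense analytic set, so $X^0$ is a connected manifold, dense in $X$. The fibres of $v$ define a regular foliation of $X^0$, whose leaves have dimension at least $2k+2-(n+1)\geq2$.

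A leaf has the form $\Lambda=Z\cap X^0$, where $Z$ is an irreducible component of $X\cap\{v=c\}$ and $c\neq0$. Let $Y$ be the normalization of $Z$. Since $|u|>|v|$ forces $x\neq0$ and $x'\neq0$, the map $u:Y\to\{|\xi|>|c|\}$ is complete. By Lemma \ref{lem-end}, $\{|u|>|c|/\epsilon\}$ is a nonempty connected open subset of $Y$. Now $\Lambda$ is identified with the complement of a nowhere dense analytic subset of $Y$. Hence $\Lambda\cap X_\epsilon$ is nonempty and connected, for every leaf $\Lambda$.

Suppose that $X_\epsilon$ is the disjoint union of two nonempty open sets $W_1,W_2$. Every leaf meets exactly one of them. The saturations of $W_1\cap X^0$ and $W_2\cap X^0$ are then disjoint nonempty open sets covering $X^0$, which is impossible.
\end{proof}

\section{Chow's theorem}\label{sec-chow}

We keep the notation $\varphi$, $\Phi$, $U$, $r$ of Section \ref{sec-prelim}.

\begin{proof}[Proof of Theorem \ref{teo-germs}]
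We argue by descending induction on $k$, the case $k=n$ being trivial. Let $\mathcal S$ be the set of all irreducible $k$-dimensional complex analytic germs at points of $\Pe^n$, and let $\iota:\mathcal S\to\Pe^n$ send a germ to its base point. If $A$ is a locally closed analytic set of pure dimension $k$, the points of its normalization $\tilde A$ are its local branches, so $\tilde A\subset\mathcal S$. With the sets $\tilde A$ as open charts, $\mathcal S$ is a normal complex space. It is Hausdorff, because two different germs at one point are different branches of their union.

Let $S$ be the connected component of the given germ, and restrict $\iota$ to $S$. By the identity principle $\varphi\circ\iota=0$, so all germs $s\in S$ lie in $\{\varphi=0\}$.

Suppose that some $s\in S$ lies in an irreducible germ of larger dimension inside $\{\varphi=0\}$. By induction, $s$ lies in a projective variety $V\subset\{\varphi=0\}$. Then $\iota^{-1}(V)$ has interior points, so it equals $S$, and we are done. Assume from now on that there is no such $s$.

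\smallskip
\emph{Claim. Let $B$ be a ball of radius $r/2$, and let $O\subset\iota^{-1}(B)$ be open, with $\Phi=0$ on $\iota(O)\times\iota(O)$. Then $O\subset\tilde A\subset S$ for some closed analytic subset $A$ of $B$ of pure dimension $k$.}
\smallskip

Apply Lemma \ref{lem-segre}(2) to $E=\iota(O)$. Each $s\in O$ lies in a local branch of $E''$, and by our assumption it equals that branch. Let $A$ be the union of the irreducible components of $E''$ having a branch in $O$. Every connected component of $\tilde A$ meets $O$, and hence lies in $S$. This proves the Claim.

By Lemma \ref{lem-segre}(1), the Claim applies to a small neighborhood $O$ of any $s\in\iota^{-1}(B)$. The resulting $\tilde A$ is open in $\iota^{-1}(B)$, and it is closed there because $\tilde A\to B$ is proper. So the component of $s$ in $\iota^{-1}(B)$ is finite over $B$. Thus $\iota$ is complete.

By Proposition \ref{prop-conn}, the open set $\{d(\iota(s),\iota(s'))<r\}$ of the normal space $S\times S^*$ is connected. The holomorphic function $\Phi(\iota(s),\iota(s'))$ vanishes near its diagonal, and therefore everywhere on it. We can now apply the Claim to $O=\iota^{-1}(B)$, obtaining $\iota(S)\cap B=A$. Hence $\iota(S)$ is a closed analytic subset of $\Pe^n$, and it is algebraic by Chow's theorem.
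\end{proof}

Next we pass from the leaves to their union. This step also works in the plane.

\begin{prop}\label{prop-union}
Let $n\geq2$, $\varphi\not\equiv0$ and $e\geq1$. There is a nonzero bihomogeneous polynomial $P(z,\bar z)$ vanishing on every irreducible hypersurface of degree $e$ contained in $\{\varphi=0\}$.
\end{prop}

\begin{proof}
We first show that, for any two algebraic hypersurfaces $A$ and $B$, every irreducible component $C$ of $(A\times B^*)\cap U$ meets the diagonal $\Delta$. Since $C$ is closed in $U$, the distance $d$ attains a minimum on $C$, at a point $(z_0,w_0)$. Near that point, $C$ contains a product $A_0\times B_0^*$ of local branches. Suppose that $z_0\neq w_0$, and take representatives $(x_0,x_0')$ realizing the minimum in \eqref{eq-tan}. In the product of the cones over $A_0$ and $B_0$, the set $\{x-x'=x_0-x_0'\}$ has dimension at least $2n-(n+1)\geq1$ at $(x_0,x_0')$. On it, the holomorphic map $x+x'$ is injective and, by \eqref{eq-tan}, its norm has a local maximum at $(x_0,x_0')$. This is impossible.

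Let $\mathcal P$ be the projective space of divisors of degree $e$. Consider the projective variety
\[
I=\{(z,w,A,B)\in\Pe^n\times(\Pe^n)^*\times\mathcal P\times\mathcal P^*\ :\ z\in A,\ w\in B\},
\]
with projections $q=(z,w)$ and $p=(A,B)$. In the analytic set $\{\Phi\circ q=0\}\subset q^{-1}(U)$, let $J$ be the set of points at which the fibre of $p$ has the largest possible dimension, $2n-2$. By the Cartan--Remmert theorem on fibre dimension \cite[Ch.~3]{Fischer}, $J$ is a closed analytic subset of $q^{-1}(U)$. Its fibre over $(A,B)$ is a union of irreducible components of $(A\times B^*)\cap U$. By the first paragraph,
\[
T:=p(J)=p(J\cap q^{-1}(\Delta)),
\]
and $J\cap q^{-1}(\Delta)$ is compact. A holomorphic map whose image is already the image of a compact set has analytic image. This is a case of Kuhlmann's theorem on semiproper maps \cite{Kuhlmann}. So $T$ is analytic, and therefore algebraic.

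Let $T^\circ\subset T$ be the Zariski open set where $A$ and $B$ are reduced and irreducible, and let $T_1$ be one of its finitely many irreducible components. The map $I_1=p^{-1}(T_1)\to T_1$ is proper, with irreducible fibres of dimension $2n-2$, so $I_1$ is irreducible. The analytic set $J\cap I_1$ maps onto $T_1$ with fibres of the same pure dimension. It thus has the dimension of $I_1$, and contains a nonempty open subset of its regular part. On that subset, $q$ takes values in the nowhere dense set $\{\Phi=0\}$, so it has rank less than $2n$. Hence $q(I_1)$ is not Zariski dense.

It follows that a nonzero bihomogeneous polynomial $P(z,\bar w)$ vanishes on $A\times B^*$ for all $(A,B)\in T^\circ$. If $A\subset\{\varphi=0\}$ is irreducible of degree $e$, then $(A,A)\in T^\circ$ by Lemma \ref{lem-segre}(1). Thus $P(z,\bar z)=0$ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo-chow}]
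Let $\varphi$ be a global equation. If $n\geq3$, then $n-1>n/2$. By Theorem \ref{teo-germs}, each plaque lies in a projective variety inside $\{\varphi=0\}\neq\Pe^n$, so all leaves are algebraic. If $n=2$, this is the hypothesis.

Let $H$ be a component of $\Mr$. By Lemma \ref{lem-family}, a nonempty open subset of $H$ is covered by irreducible hypersurfaces of one degree, all contained in $\Mb\subset\{\varphi=0\}$. Proposition \ref{prop-union} and Lemma \ref{lem-semialg} show that $\Mb$ is semialgebraic.
\end{proof}

In particular, the nonalgebraic hypersurface of \cite{Lebl2}, which is foliated by lines, has no global equation. The next two examples show that the hypotheses of Theorem \ref{teo-chow} are needed for the algebraicity of the leaves.

\begin{example}\label{ex-plane}
\emph{A Levi-flat hypersurface in $\Pe^2$ with a global equation, finitely many singular points and transcendental leaves.}

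Let $\wp$ be the Weierstrass function of $\Lambda=\Z+2\pi i\Z$. Write $\wp'^2=4\prod_{j=1}^3(\wp-e_j)$, with $e_3=\wp(\pi i)$, and put $Q=4z_0\prod_j(z_1-e_jz_0)$. The map $\zeta\mapsto[1:\wp(\zeta):\wp'(\zeta)]$ identifies $\C/\Lambda$ with the curve $s^2=Q(z_0,z_1)$ in the weighted plane $\Pe(1,1,2)$. Let $\Sigma\subset\Pe^2$ consist of $[0:0:1]$ and the four points $\{z_2=Q=0\}$. For $z\notin\Sigma$, choose $s$ with $s^2=Q$, choose $\zeta\in\C$ representing $[z_0:z_1:s]$, and put
\[
\tau=e^{\zeta}\,\frac{z_2^2+s}{z_2^2-s}\in\Pe^1 .
\]
Other choices replace $\tau$ by $e^k\tau^{\pm1}$ with $k\in\Z$. These maps preserve the circle $C=i\R\cup\{\infty\}$, so we can define
\[
M=\Sigma\cup\{\tau\in C\}.
\]

At a point of $\{Q=0\}\setminus\Sigma$, $\zeta$ is a half period and $\tau\in\R\setminus\{0\}$, so $M$ misses a neighborhood of the point. Where $Q\neq0$, set $z_0=1$ and use $(\zeta,z_2)$ as coordinates. There $\tau$ is a submersion: its derivative in $z_2$ is nonzero for $z_2\neq0$, and $\tau=-e^\zeta$ on $z_2=0$. So $M\setminus\Sigma$ is smooth and Levi-flat. It is parametrized by
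\begin{equation}\label{eq-param}
z_1=\wp(\zeta),\qquad z_2^2=\wp'(\zeta)\,\frac{\tau+e^\zeta}{\tau-e^\zeta},\qquad \zeta\notin\tfrac12\Lambda,\quad\tau\in C\setminus\{e^\zeta\}.
\end{equation}
The parameter set is connected, and the two values of $z_2$ meet at $\tau=-e^\zeta$, so $M\setminus\Sigma$ is connected. Taking $\tau=\infty$, or letting $\tau\to e^\zeta=i$, we see that its closure contains $\Sigma$.

In a punctured neighborhood of each $p\in\Sigma$, $M$ is the preimage of a circle under a single-valued holomorphic map $g$ to $\Pe^1$, submersive along $M$. There are two cases.
\begin{itemize}
\item If $p$ lies on $z_2=0$, take $\zeta$ near a half period $\zeta_p$, and put $\tau_0=e^{-\zeta_p}\tau$. Changing the sign of $s$ inverts $\tau_0$, so $g=\tau_0+1/\tau_0$ is single-valued. Since $e^{\zeta_p}$ is real, $\tau\in C$ if and only if $g\in C$.
\item If $p=[0:0:1]$, then $\sigma=\log\tau$ is defined up to sign modulo $\Lambda$, and we put $g=\wp(\sigma)$. We have $\overline{\wp(\sigma)}=\wp(\bar\sigma)$ and $(\wp(\sigma)-e_3)(\wp(\sigma+\pi i)-e_3)=\kappa$, where $\kappa=(e_1-e_3)(e_2-e_3)>0$. Hence $|g-e_3|^2=\kappa$ if and only if $\bar\sigma\equiv\pm(\sigma+\pi i)$ modulo $\Lambda$. The minus sign is impossible, and the plus sign means $\tau\in C$.
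\end{itemize}
In both cases the critical points of $\tau\mapsto g$ are real and nonzero, so they are not on $C$.

By Levi's extension theorem, $g=g_1/g_2$ with $g_1,g_2$ holomorphic and coprime at $p$. If the circle is defined by the Hermitian form $h$, then $h(g_1,g_2)$ defines $M$ near $p$, and its differential does not vanish on $M\setminus\{p\}$. These equations and the ideal of the manifold $M\setminus\Sigma$ glue to a coherent sheaf of ideals. By Cartan's Theorem A for real analytic manifolds \cite{Cartan,Grauert}, finitely many global sections generate it. The sum of their squares has zero set $M$.

Finally, fix $\tau\in C\setminus\{0,\infty\}$ in \eqref{eq-param}. For generic $\zeta$, the parameters $\zeta+k$, $k\in\Z$, give the same $z_1$ and infinitely many values of $z_2^2$. So the corresponding leaf is not algebraic, and $M$ is not semialgebraic. This also shows that Theorem \ref{teo-germs} can fail for $k=n/2$.
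\end{example}

\begin{example}\label{ex-local}
\emph{A real analytic Levi-flat hypersurface in $\Pe^n$, $n\geq3$, with transcendental leaves.}

Let $a_1=1$ and $a_2=\sqrt2$, and let $\wp_j$ be the Weierstrass function of $\Lambda_j=a_j\Z+2\pi i\Z$. Regard $\Pe^n$ as the space of pairs $[f_1:f_2]$ of binary forms of degrees $1$ and $n-2$. Call $\zeta\in\C$ a \emph{root} of $f_j$ if $f_j$ vanishes at $\wp_j(\zeta)\in\Pe^1$. Let $M_0$ be the set where $f_1$ and $f_2$ have roots $\zeta_1$ and $\zeta_2$ with
\[
\IM(\zeta_1+\zeta_2)\in\pi/2+\pi\Z .
\]
Let $N_0$ be the set where $f_2$ has roots $\zeta,\zeta'$ satisfying either
\[
\IM(\zeta+\zeta')\in\pi+2\pi\Z,\qquad\text{or}\qquad\RE(\zeta-\zeta')\in a_2\Z\ \text{ and }\ \zeta-\zeta'\notin\Lambda_2 .
\]
Outside a complex hypersurface, the roots are local holomorphic functions, and each of $\zeta\pm\zeta'$ is nonconstant unless it lies in $\Lambda_2$. There, $M_0$ and $N_0$ are locally contained in finite unions of smooth Levi-flat hypersurfaces. The set $N_0$ is semialgebraic, since addition and conjugation on $\C/\Lambda_2$ are real algebraic. The vanishing of the Levi form is a polynomial condition, so the real Zariski closure $N$ of $N_0$ is Levi-flat. We claim that $M=M_0\cup N$ is real analytic. It is then a Levi-flat hypersurface.

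Fix $p\in\Pe^n$, and write $\{j,l\}=\{1,2\}$ with $f_j\neq0$ at $p$. Choose representatives $\alpha$ of the finitely many roots of $f_j$ at $p$ modulo $\Lambda_j$. Let $V$ be the set of $(z,w)$ near $(p,p)$ for which there are roots $\zeta_1,\zeta_2$ at $z$ and $\zeta_1',\zeta_2'$ at $w$, with $\zeta_j$ and $\zeta_j'$ close to the same $\alpha$, such that
\begin{equation}\label{eq-roots}
\zeta_1+\zeta_2-\overline{\zeta_1'}-\overline{\zeta_2'}\in\pi i+\Lambda_l .
\end{equation}
The roots $\zeta_l,\zeta_l'$ matter only in the compact curve $\C/\Lambda_l$. By Remmert's proper mapping theorem, $V$ is complex analytic in $(z,\bar w)$. Its trace $V_\R$ on $z=w$ is therefore real analytic, and it contains $M_0$ near $p$. It remains to check that $V_\R\subset M$, for then $M=V_\R\cup N$ near $p$.

Take a point of $V_\R$. If $f_1=0$, it lies in $M_0$. Otherwise $\zeta_1'\equiv\pm\zeta_1$ modulo $\Lambda_1$, as $f_1$ is linear. With the minus sign, the imaginary part of \eqref{eq-roots} puts the point in $N_0$. With the plus sign we may assume $\zeta_1'=\zeta_1$: this is automatic if $j=1$, and we can add a period if $l=1$. Then $\RE(\zeta_2-\zeta_2')\in a_l\Z$. When $l=1$ this number is small, hence zero, so in both cases it lies in $a_2\Z$. If $\zeta_2-\zeta_2'\notin\Lambda_2$, the point is in $N_0$. Otherwise the imaginary part of \eqref{eq-roots} puts it in $M_0$. The claim is proved.

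The plaques of $M_0$ are given by $\zeta_1+\zeta_2=c$. The curve $\zeta\mapsto(\wp_1(c-\zeta),\wp_2(\zeta))$ is Zariski dense in $\Pe^1\times\Pe^1$, because $a_1/a_2$ is irrational. Hence these plaques are not algebraic, and $\Mb$ is not semialgebraic.
\end{example}

\section{Rational first integrals}\label{sec-integral}

For a family $P_t$ as in Lemma \ref{lem-family}, let $B_P=\{z:P_t(z)=0\text{ for all }t\}$. This is an algebraic set of codimension at least two.

\begin{lem}\label{lem-base}
Suppose that $\dim_\R\sing(\Mb)\leq2n-3$. Let $L_t=\{P_t=0\}$ and $L'_s=\{Q_s=0\}$ be two families, possibly equal, given by Lemma \ref{lem-family}. If $t_0,s_0$ are real and $L_{t_0}\neq L'_{s_0}$, then $L_{t_0}\cap L'_{s_0}\subset B_P\cup B_Q$.
\end{lem}

\begin{proof}
Suppose that $z_0\in L_{t_0}\cap L'_{s_0}$ is not in $B_P\cup B_Q$. Near $(z_0,t_0,s_0)$, consider
\[
\Gamma=\{(z,t,s):P_t(z)=Q_s(z)=0\}.
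\]
It has dimension at least $n$ at each point, and its fibres over $(t,s)$ have pure dimension $n-2$. So its projection to $\C^2$ is open, and the part $\Gamma_\R$ over real $(t,s)$ has real dimension $2(n-2)+2=2n-2$. The functions $t\mapsto P_t(z_0)$ and $s\mapsto Q_s(z_0)$ are not identically zero, so the projection of $\Gamma$ to $\Pe^n$ has finite fibres. The image of $\Gamma_\R$ therefore has dimension $2n-2$. But it consists of points common to two distinct irreducible hypersurfaces in $\Mb$, so it lies in $\sing(\Mb)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo-integral}]
By Theorem \ref{teo-chow}, (b) implies (a), so we assume (a). Let $H$ be a component of $\Mr$, with a family $L_t=\{P_t=0\}$.

We first show that the family lies in a pencil, by a variant of \cite[Prop.~3.1]{FMR}. Fix a real $t_0$ and put $F=P_{t_0}$. For real $t\neq t_0$, Lemma \ref{lem-base} shows that the divisor of $P_t$ on the normalization of $L_{t_0}$ is supported on the preimage of $B_P$. There are only countably many such divisors, so uncountably many $P_t$ have the same one. Let $G$ be one of these polynomials. For each of the others, $P_t/G$ is constant on $L_{t_0}$, so $P_t$ is a linear combination of $F$ and $G$. By analyticity this holds for all $t$. Thus $B_P=\{F=G=0\}$, and the $L_t$ are distinct levels of $R=F/G$.

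Let $H'$ be any component of $\Mr$, with a family $L'_s=\{Q_s=0\}$. Suppose that $R$ is not constant on $L'_s$ for some real $s$. Then $R$ omits only finitely many values on $L'_s\setminus(B_P\cup B_Q)$. So this set meets some $L_t$ with $t$ real, contrary to Lemma \ref{lem-base}. Hence $F\,dG-G\,dF$ vanishes along the Levi leaves in an open subset of $H'$, and by analyticity in all of $H'$. So $R$ is constant on every Levi leaf.

For semialgebraicity we use the classical cone argument, as in \cite{Lebl1}. Take $z_0\in B_P$, and a real analytic germ $\rho\not\equiv0$ at $z_0$ vanishing on $M$. On a generic plane germ $\Pi$ through $z_0$, we have $\rho\not\equiv0$, and the map $f=(F,G):\Pi\to(\C^2,0)$, written in an affine chart, is finite. Counting preimages with multiplicity, the product
\[
\Psi(a,\bar b)=\prod_{f(z)=a,\ f(w)=b}\rho(z,\bar w)
\]
is a nonzero convergent power series. For real $t$, the function $\Psi(a,\bar a)$ vanishes on the complex line germ $f(L_t\cap\Pi)$, and hence so does each of its bihomogeneous parts. Substituting $a=(F,G)$ in a nonzero part gives a nonzero bihomogeneous polynomial vanishing on all these $L_t$, and so on an open subset of $H$. Since $H$ was arbitrary, Lemma \ref{lem-semialg} completes the proof.
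\end{proof}

\begin{example}\label{ex-web}
Brunella's hypersurface \cite{Brunella}, given in affine coordinates by
\[
(\IM z_2)^2=4\big((\IM z_1)^2+\RE z_2\big)(\IM z_1)^2,
\]
defines a real algebraic Levi-flat hypersurface in every $\Pe^n$, $n\geq2$. Its leaves lie in the hypersurfaces $z_2=(z_1+c)^2$, $c\in\R$, and its singular set has dimension $2n-2$. A rational function constant on these hypersurfaces is also constant on those with $c\in\C$. Any two of them meet, and the intersections fill a dense subset of $\C^n$, so the function is constant. Thus $2n-3$ cannot be replaced by $2n-2$ in Theorem \ref{teo-integral}.
\end{example}

\end{document}
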